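\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\allone}{\mathbf{1}}

\title[Sets of $57$ equiangular lines without a computer]{Sets of $57$ equiangular lines from $A_9\oplus A_9\oplus A_1$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, Lin, Munemasa, Taniguchi and Yoshino proved that an overlattice of $A_9\oplus A_9\oplus A_1$ yields at least $246896$ pairwise non-isometric sets of $57$ equiangular lines in dimension $18$, and that every set of $57$ lines obtained from it is strongly maximal.
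Their proof depends on several machine computations.
We give a short proof which uses no computer, no classification and no tabulated enumeration.
The main step shows, by reduction modulo a prime, that each of these sets generates the lattice together with its switching root.
\end{abstract}
\maketitle

\section{Introduction}

Lines through the origin of a Euclidean space are \emph{equiangular} if the angle between two of them does not depend on the pair chosen.
Let $N(d)$ be the largest number of such lines in $\R^d$; see~\cite{LS} for the classical theory.
Following Cao et~al.~\cite{CKMY}, we call a set of equiangular lines \emph{strongly maximal} if no line can be added to it in any Euclidean space containing it.

In dimension $18$, Greaves, Syatriadi and Yatsyna~\cite{GSY} exhibited four sets of $57$ equiangular lines, and Yoshino~\cite{Y} showed that these four are strongly maximal.
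Lin, Munemasa, Taniguchi and Yoshino~\cite{LMTY} placed them in a large family of strongly maximal sets, all coming from one overlattice $\Lambda$ of $A_9\oplus A_9\oplus A_1$.
Munemasa, Sz\"oll\H{o}si and Yoshino~\cite{MSY} later obtained sets of $57$ lines from another lattice, and those are not strongly maximal.
A recent computer-assisted preprint of Djaljapayan, Liao and Yu~\cite{DLY} lowers the upper bound $N(18)\le59$ of~\cite{GS} to $57$.
Its Section~2.1 also verifies by hand that one member of the family in~\cite{LMTY} is equiangular.
That verification gives neither the number of isometry classes nor strong maximality, and the examples in~\cite{MSY} show that the latter does not follow from $N(18)=57$.

In this paper, we give a simpler proof of the main theorem of~\cite{LMTY}, in the following form.
The terms are defined in Section~\ref{sec:aes}, and $\Lambda$ in Definition~\ref{dfn:Lambda}.

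\begin{thm}[{cf.~\cite[Theorem~1.1]{LMTY}}]\label{thm:main}
The affine equiangular sets of cardinality $57$ in $\Lambda$, with norm $3$ and switching root $r=(0,0,(1,-1))$, fall into at least $272160$ isometry classes, and in particular into at least $246896$.
Every such set is strongly maximal.
\end{thm}

\begin{cor}\label{cor:main}
The space $\R^{18}$ contains at least $272160$ pairwise non-isometric strongly maximal sets of $57$ equiangular lines with common angle $\arccos(1/5)$.
\end{cor}

We keep the construction and the outline of~\cite{LMTY}.
The $57$ vectors come from the $45$ edges of a properly edge-colored $K_{10}$ and from twelve $5$-subsets of the colors.
Once they are known to generate $\Lambda$ together with $r$, strong maximality is read off from the dual lattice, and isometries become automorphisms of $\Lambda$.

The difference lies in how this outline is carried out.
To prove generation, Lin et~al.\ list $151200$ configurations of twelve subsets with Magma, check that they form one orbit, compute the root sublattice of a representative, and then prove a connectivity lemma for edge colorings~\cite[Lemmas~5.4, 5.5, 7.1 and~7.2]{LMTY}.
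We replace all of this by considering a homomorphism $\Lambda\to\F_p$ which vanishes on the given vectors.
The edge coloring alone forces $p=5$, and for $p=5$ there is room for at most eleven subsets.
Thus the twelve subsets never have to be classified.
The proof in~\cite{LMTY} also quotes two results obtained by computer: the maximum number of equiangular lines with angle $\arccos(1/5)$ in $\R^9$~\cite{GKMS}, and the number of $1$-factorizations of a complete graph.
A parity argument and a product count take their place.
The only outside facts we use are standard properties of the root lattices $A_n$.

The sections are arranged as follows.
Section~\ref{sec:aes} recalls affine equiangular sets, and Section~\ref{sec:Lambda} finds the short vectors and the automorphisms of $\Lambda$.
Section~\ref{sec:max} describes the sets of cardinality $57$.
In Section~\ref{sec:gen}, we prove that they generate $\Lambda$ and are strongly maximal.
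In Section~\ref{sec:num}, we count them up to isometry.

\section{Affine equiangular sets}\label{sec:aes}

The \emph{norm} of a vector $v$ is $(v,v)$, and a \emph{root} is a vector of norm $2$.
We write $[n]=\{1,\dots,n\}$.
The notions below are from~\cite{CKMY} and~\cite[Section~2]{LMTY}.
Only norm $3$ occurs in this paper, so we omit it from the terminology.

\begin{dfn}
Let $r$ be a root.
An \emph{affine equiangular set} with \emph{switching root} $r$ is a set $\omega$ of vectors of norm $3$ such that $(v,r)=1$ for $v\in\omega$, and $(v,v')\in\{0,1\}$ for distinct $v,v'\in\omega$.
It is \emph{strongly maximal} if it is not a proper subset of another such set in any Euclidean space containing $\omega\cup\{r\}$.
\end{dfn}

Replacing some vectors $v\in\omega$ by $r-v$ is called \emph{switching}.
The result is an affine equiangular set of the same cardinality, and together with $r$ it generates the same lattice.

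\begin{dfn}
Two affine equiangular sets $\omega$ and $\omega'$ with switching root $r$ are \emph{isometric} if, after switching $\omega'$, there is a bijection $\omega\cup\{r\}\to\omega'\cup\{r\}$ which fixes $r$ and preserves inner products.
\end{dfn}

The vectors $v-r/2$ $(v\in\omega)$ lie in $r^\perp$, have norm $5/2$, and have mutual inner products $\pm1/2$.
Hence they span equiangular lines with angle $\arccos(1/5)$, and switching only changes their signs.
An isometry between two such sets of lines, extended so as to fix $r$, shows that the affine sets are isometric.
If a line can be added, we may take it orthogonal to $r$; if $z$ spans it and has norm $5/2$, then $z+r/2$ can be added to $\omega$.
Since $\Lambda$ has rank $19$, Corollary~\ref{cor:main} therefore follows from Theorem~\ref{thm:main}.

\section{The lattice $\Lambda$ and its short vectors}\label{sec:Lambda}

Let $e_1,\dots,e_{10}$ be the standard basis of $\R^{10}$, and let $\allone$ be their sum.
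The lattice $A_n$ consists of the vectors in $\Z^{n+1}$ with coordinate sum $0$.
For $S\subset[10]$, put
\[
\pi(S):=\frac{|S|}{10}\allone-\sum_{i\in S}e_i,
\qquad\text{so that}\qquad
(\pi(S),\pi(T))=|S\cap T|-\frac{|S||T|}{10}.
\]
Write $\pi(i):=\pi(\{i\})$, $\alpha_9:=\pi(10)$ and $\alpha_1:=(1/2,-1/2)$.
We recall from~\cite[Chapter~4, Section~6]{CS} that $A_1^*=\Z\alpha_1$, that $A_9^*/A_9$ is cyclic of order $10$ with generator $\alpha_9+A_9$, and that $\Aut(A_9)=\{\pm\sigma:\sigma\in S_{10}\}$.
Moreover, for $0\le m\le9$, the shortest vectors of $m\alpha_9+A_9$ are
\begin{equation}\label{eq:min}
\pi(S)\quad(|S|=m),\qquad\text{of norm}\quad \frac{m(10-m)}{10}.
\end{equation}
Indeed, this coset consists of the vectors $\frac m{10}\allone-z$ with $z\in\Z^{10}$ and $\sum z_i=m$.
Such a vector has norm $\sum z_i^2-m^2/10$, and $z_i^2\ge z_i$ with equality exactly for $z_i\in\{0,1\}$.

\begin{dfn}[{\cite[Definitions~3.2 and~4.1]{LMTY}}]\label{dfn:Lambda}
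Put $L:=A_9\oplus A_9\oplus A_1$ and
\[
\alpha:=(\alpha_9,2\alpha_9,\alpha_1),\qquad \Lambda:=L+\Z\alpha,\qquad r:=(0,0,2\alpha_1).
\]
For $i\in[10]$, a $2$-subset $E\subset[10]$ and a $5$-subset $I\subset[10]$, put
\[
u(i,E):=(\pi(i),\pi(E),\alpha_1)\in\alpha+L,\qquad
w(I):=(\pi(I),0,\alpha_1)\in5\alpha+L.
\]
Let $X$ be the set of all vectors $u(i,E)$, $r-u(i,E)$ and $w(I)$.
\end{dfn}

The lattice $\Lambda$ is integral, since $\alpha\in L^*$ and $(\alpha,\alpha)=5$.
We have $r-w(I)=w([10]\setminus I)$ and
\begin{equation}\label{eq:ip}
\begin{aligned}
(u(i,E),u(i',E'))&=\delta_{ii'}+|E\cap E'|,\\
(u(i,E),w(I))&=|\{i\}\cap I|,\\
(w(I),w(J))&=|I\cap J|-2.
\end{aligned}
\end{equation}
In particular, every $v\in X$ has norm $3$, and clearly $(v,r)=1$.
The next lemma combines Lemmas~4.2 and~8.3 of~\cite{LMTY}.

\begin{lem}\label{lem:short}
If $v\in\Lambda^*$ satisfies $(v,r)=1$ and $(v,v)\le3$, then $v\in X$.
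\end{lem}
\begin{proof}
Since $v\in L^*$ and $(v,r)=1$, we have $v=(v_1,v_2,\alpha_1)$ with $v_1\in a\alpha_9+A_9$ and $v_2\in b\alpha_9+A_9$ for some $a,b\in\{0,\dots,9\}$.
Replacing $v$ by $r-v$ if necessary, assume $b\le5$.
The condition $(v,\alpha)\in\Z$ reads $a+2b\equiv5\pmod{10}$.
By~\eqref{eq:min}, the possibilities are as follows.
\[
\begin{array}{c|cccccc}
(a,b)&(5,0)&(3,1)&(1,2)&(9,3)&(7,4)&(5,5)\\ \hline
\text{least value of }(v,v)&3&7/2&3&7/2&5&11/2
\end{array}
\]
Hence $(a,b)$ is $(5,0)$ or $(1,2)$, and $v_1,v_2$ are shortest in their cosets.
This means that $v=w(I)$ or $v=u(i,E)$.
\end{proof}

Let $\mu:=(-\id,-\id,\id)$.
This automorphism of $\Lambda$ fixes $r$ and sends each $v\in X$ to $r-v$.

\begin{lem}[{cf.~\cite[Lemma~3.4]{LMTY}}]\label{lem:aut}
If $f\in\Aut(\Lambda)$ fixes $r$, then $f$ or $\mu f$ equals $(\sigma,\tau,\id)$ for some $\sigma,\tau\in S_{10}$.
\end{lem}
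\begin{proof}
By~\eqref{eq:min}, the minimum norms of the cosets $\pm m\alpha+L$ for $m=1,\dots,5$ are $3,4,5,4,3$.
Hence all roots of $\Lambda$ lie in $L$, and $f$ preserves or exchanges the two summands $A_9$.
Also, $f(X)=X$ by Lemma~\ref{lem:short}.
The summands are not exchanged, because $w(I)$ has second component $0$, while no vector in $X$ has first component $0$.
So $f$ or $\mu f$ equals $(\sigma,\pm\tau,\id)$.
The sign is $+$, because $X$ contains no vector of the form $(\pi(i),-\pi(E),\alpha_1)$.
\end{proof}

\section{Maximum affine equiangular sets in $\Lambda$}\label{sec:max}

From now on, the switching root is always the vector $r$ of Definition~\ref{dfn:Lambda}.

\begin{dfn}
A \emph{coloring} is a map $c$ from the edges of the complete graph $K_{10}$ on $[10]$ to the set of \emph{colors} $[10]$ such that distinct edges with a common vertex have distinct colors.
A \emph{block system} is a family $\cB$ of $5$-subsets of $[10]$, called \emph{blocks}, any two of which meet in $2$ or $3$ points.
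For such $c$ and $\cB$, put
\[
\omega(c,\cB):=\{u(c(E),E): E\text{ is an edge of }K_{10}\}\cup\{w(I):I\in\cB\}.
\]
\end{dfn}

Replacing a block by its complement gives a block system of the same size.
The method of the next proof is standard in the theory of supersaturated designs; see for example~\cite{BC}.

\begin{lem}\label{lem:12}
A block system has at most $12$ blocks.
\end{lem}
\begin{proof}
Suppose that we have $13$ blocks.
Let $H$ be the $13\times10$ matrix whose $(I,i)$-entry is $1$ if $i\in I$, and $-1$ otherwise.
Then $HH^\top$ has diagonal entries $10$ and off-diagonal entries $\pm2$.
The matrix $(g_{ij}):=H^\top H$ has odd entries, diagonal entries $13$, and row sums $0$.
Hence $\sum_{i\ne j}g_{ij}=-130$, and $\tr((H^\top H)^2)=\tr((HH^\top)^2)$ gives
\[
\sum_{i\ne j}g_{ij}^2=13\cdot10^2+13\cdot12\cdot2^2-10\cdot13^2=234.
\]
Therefore $\sum_{i\ne j}(g_{ij}+2)^2=234-520+360=74$.
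This is impossible for a sum of $90$ odd squares.
\end{proof}

\begin{lem}[{cf.~\cite[Lemmas~4.5, 5.1 and~6.3]{LMTY}}]\label{lem:57}
Each $\omega(c,\cB)$ is an affine equiangular set of cardinality $45+|\cB|$.
Every affine equiangular set in $\Lambda$ has at most $57$ elements, and one with $57$ elements can be switched to some $\omega(c,\cB)$ with $|\cB|=12$.
\end{lem}
\begin{proof}
The first assertion follows from~\eqref{eq:ip}.
By Lemma~\ref{lem:short}, an affine equiangular set in $\Lambda$ can be switched so that it consists of vectors $u(i,E)$ and $w(I)$.
By~\eqref{eq:ip}, each edge $E$ occurs at most once, distinct edges with a common vertex occur with distinct $i$, and the sets $I$ form a block system.
Since $K_{10}$ has $45$ edges, Lemma~\ref{lem:12} completes the proof.
\end{proof}

\section{The generated lattice and strong maximality}\label{sec:gen}

In this section, we prove the second assertion of Theorem~\ref{thm:main}.
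For $x=(x_1,\dots,x_{10})\in\F_p^{10}$ and $S\subset[10]$, write $x(S):=\sum_{i\in S}x_i$.

\begin{lem}\label{lem:11}
Suppose that each element of $\F_5$ occurs twice among the coordinates of $x\in\F_5^{10}$.
If $\cB$ is a block system with $x(I)=0$ for all $I\in\cB$, then $|\cB|\le11$.
\end{lem}
\begin{proof}
The five pairs $P_t:=\{i:x_i=t\}$ $(t\in\F_5)$ partition $[10]$.
Since $x([10])=0$, we are free to replace blocks by their complements.
A block contains as many of these pairs as it is disjoint from, namely $0$, $1$ or $2$.

A block containing no pair picks one point from each, so it can be regarded as a word in $\{0,1\}^5$.
After taking complements, all these words have even weight.
The Hamming distance $5-|I\cap J|$ between two of them is then even, hence equal to $2$.
An equidistant set in $\R^5$ has at most $6$ points, so there are at most $6$ such blocks.

No block contains exactly one pair.
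Indeed, if $I$ contains $P_a$, misses $P_b$ and splits the other pairs, then $x(I)=(0+1+2+3+4)+a-b\ne0$.

Finally, let $I$ contain $P_a$ and $P_b$ and split $P_t$.
Then $0=x(I)=2(a-t)+2(b-t)$, so $\{a,b\}$ is $\{t\pm1\}$ or $\{t\pm2\}$.
After taking complements, $I\supset P_{t-1}\cup P_{t+1}$.
Two blocks cannot share four points, so there is at most one such block for each $t$.
Hence $|\cB|\le6+5$.
\end{proof}

\begin{lem}\label{lem:gen}
If $\omega\subset\Lambda$ is an affine equiangular set of cardinality $57$, then $\omega\cup\{r\}$ generates $\Lambda$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:57}, we may assume $\omega=\omega(c,\cB)$ with $|\cB|=12$.
Suppose that $\omega\cup\{r\}$ generates a proper subgroup of $\Lambda$.
The quotient is a nonzero finitely generated abelian group.
Hence there are a prime $p$ and a nonzero homomorphism $\chi\colon\Lambda\to\F_p$ which vanishes on $\omega\cup\{r\}$.
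Give each color $i$ and each vertex $j$ the \emph{values}
\[
x_i:=\chi(\pi(i),2\pi(1),\alpha_1),\qquad y_j:=\chi(0,e_j-e_1,0),
\]
and put $s:=y([10])$.
The twenty vectors used here generate $\Lambda$ together with $r$, so not all values are $0$.

We have $\chi(u(i,\{j,k\}))=x_i-y_j-y_k$.
For any $5$-subset $I=\{i_1,\dots,i_5\}$, the identity
\[
w(I)=\sum_{t=1}^5u(i_t,\{2t-1,2t\})-2r
\]
then gives $\chi(w(I))=x(I)-s$.
Since $\chi$ vanishes on $\omega$ and on $r=w(I)+w([10]\setminus I)$, we obtain
\begin{align}
x_{c(\{j,k\})}&=y_j+y_k\quad(j\ne k),\label{eq:edge}\\
x(I)&=s\quad(I\in\cB),\label{eq:block}\\
x([10])&=2s.\label{eq:total}
\end{align}
The $y_j$ are not all equal.
Otherwise they all equal $y_1=0$, nine of the $x_i$ vanish by~\eqref{eq:edge}, and so does the tenth by~\eqref{eq:total}.

Call a color \emph{perfect} if its edges form a perfect matching.
The $45$ edges are shared among ten colors with at most five edges each, so at least five colors are perfect.
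Summing~\eqref{eq:edge} over the edges of one color gives
\begin{equation}\label{eq:perfect}
5x_i=s\quad\text{for every perfect color }i.
\end{equation}

First, suppose $p\ne5$.
All perfect colors have value $s/5$, so every vertex of value $a$ has at least five neighbors of value $s/5-a$.
Applying this to one of those neighbors, we find at least five vertices of value $a$.
Hence the vertices take exactly two values $a\ne b$, five times each.
The edges from one vertex of value $a$ to the vertices of value $b$ show that five colors have value $a+b$.
The ten edges among the vertices of value $a$ need at least five colors, since a matching on five vertices has at most two edges.
These colors have value $2a\ne a+b$.
This accounts for all ten colors, and~\eqref{eq:total} becomes $5(a+b)+10a=10(a+b)$.
Thus $5a=5b$, a contradiction.

Next, suppose $p=5$.
Then $s=0$ by~\eqref{eq:perfect}.
At a vertex $j$, the nine colors present have values $y_j+y_k$ $(k\ne j)$, whose sum is $8y_j$.
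By~\eqref{eq:total}, the remaining color has value $-8y_j=y_j+y_j$.
Hence, as multisets,
\[
\{x_1,\dots,x_{10}\}=y_j+\{y_1,\dots,y_{10}\}\quad\text{for every }j.
\]
Since the $y_j$ are not all equal, the left-hand side is invariant under a nonzero translation of $\F_5$.
It therefore contains each element of $\F_5$ twice.
Now~\eqref{eq:block} and Lemma~\ref{lem:11} give $|\cB|\le11$, a contradiction.
\end{proof}

\begin{thm}\label{thm:strong}
Every affine equiangular set $\omega\subset\Lambda$ of cardinality $57$ is strongly maximal.
\end{thm}
\begin{proof}
Suppose that a vector $v$ in some larger space can be added to $\omega$, and let $v'$ be its orthogonal projection onto the span of $\Lambda$.
Then $v'$ has integral inner products with $\omega\cup\{r\}$, so $v'\in\Lambda^*$ by Lemma~\ref{lem:gen}.
Since $(v',r)=1$ and $(v',v')\le3$, Lemma~\ref{lem:short} gives $v'\in X$.
Thus $v'$ has the same norm as $v$, and $v=v'\in\Lambda$.
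This contradicts the bound $57$ in Lemma~\ref{lem:57}.
\end{proof}

\section{The number of isometry classes}\label{sec:num}

In this section, we fix one block system and let the coloring vary.
The system is that of~\cite[Definition~5.2]{LMTY}, described in terms of matchings.

\begin{dfn}
Partition the edges of the complete graph on $\{5,\dots,10\}$ into the perfect matchings
\begin{gather*}
F_1:=\{\{5,7\},\{6,8\},\{9,10\}\},\qquad F_2:=\{\{5,9\},\{6,7\},\{8,10\}\},\\
F_3:=\{\{5,8\},\{7,9\},\{6,10\}\},\qquad F_4:=\{\{5,6\},\{8,9\},\{7,10\}\},\\
F_5:=\{\{6,9\},\{7,8\},\{5,10\}\},
\end{gather*}
and put
\[
\cB_0:=\{([4]\setminus\{a\})\cup E: a\in[4],\ E\in F_a\}.
\]
Let $G$ be the group of all $\sigma\in S_{10}$ which permute the twelve partitions $\{I,[10]\setminus I\}$ $(I\in\cB_0)$.
\end{dfn}

\begin{lem}\label{lem:B0}
The family $\cB_0$ is a block system with $12$ blocks, and $|G|\le48$.
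\end{lem}
\begin{proof}
Two members with the same $a$ meet in three points.
Two members with different $a$ share two points of $[4]$ and at most one other point.
This proves the first assertion.

For a pair of points, count the blocks containing exactly one of them.
This number is invariant under $G$.
It is $6$ for a pair inside $[4]$ or belonging to $F_1\cup\dots\cup F_4$, it is $7$ for a pair with exactly one point in $[4]$, and it is $8$ for a pair belonging to $F_5$.
Hence every $\sigma\in G$ preserves $F_5$, and its restriction to $\{5,\dots,10\}$ is one of $2^3\cdot3!=48$ permutations.
A block has three points in $[4]$ and its complement has one, so $\sigma$ maps blocks to blocks.
Thus $\sigma(F_a)=F_{\sigma(a)}$ for $a\in[4]$, and the restriction determines $\sigma$.
\end{proof}

\begin{lem}\label{lem:fibre}
For each coloring $c$, there are at most $48\cdot10!$ colorings $c'$ such that $\omega(c',\cB_0)$ is isometric to $\omega(c,\cB_0)$.
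\end{lem}
\begin{proof}
A bijection preserving inner products extends linearly to the spans.
By Lemma~\ref{lem:gen}, an isometry therefore extends to an automorphism $f$ of $\Lambda$ which fixes $r$ and maps $\omega(c,\cB_0)$ to a switching of $\omega(c',\cB_0)$.
Since $\mu$ acts by switching, Lemma~\ref{lem:aut} allows us to assume $f=(\sigma,\tau,\id)$.
Then $f(u(i,E))=u(\sigma(i),\tau(E))$ and $f(w(I))=w(\sigma(I))$.
The cosets $\alpha+L$, $-\alpha+L$ and $5\alpha+L$ are distinct, so $c'(\tau(E))=\sigma(c(E))$ for every edge $E$, and $\sigma\in G$.
Hence $c'$ is determined by $(\sigma,\tau)\in G\times S_{10}$, and Lemma~\ref{lem:B0} applies.
\end{proof}

\begin{lem}\label{lem:colorings}
There are at least $126\cdot252\cdot720^2\cdot2880$ colorings.
\end{lem}
\begin{proof}
First, $K_5$ has at least $720$ proper edge colorings with five given colors.
To see this, take $\F_5$ as the vertex set, and partition the edges $\{j,k\}$ into five matchings according to $j+k$.
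The matching through $\{j,k\}$ misses only the vertex $(j+k)/2$.
A permutation which preserves this partition and fixes $0$ and $1$ therefore fixes $1/2=3$ and $3/2=4$, and is the identity.
So the stabilizer of the partition has order at most $5\cdot4$, and the partition has at least $6$ images under $S_5$.
Each image can be colored in $5!$ ways.

Second, $K_{5,5}$ has at least $5!\cdot4!=2880$ proper edge colorings with five given colors.
These are the Latin squares of order $5$, and permuting the rows and the last four columns of one Latin square gives distinct squares.

Now split the vertices of $K_{10}$ into two halves of size five, in one of $126$ ways, and choose a set $T$ of five colors, in one of $252$ ways.
Color the complete graph on each half with $T$, and the edges between the halves with the other five colors.
Each color in $T$ is used on four edges, and each other color on five.
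Hence the resulting coloring determines $T$, and then the two halves.
All choices thus give distinct colorings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:57} and~\ref{lem:B0}, each $\omega(c,\cB_0)$ is an affine equiangular set of cardinality $57$ in $\Lambda$.
Since $10!=252\cdot120^2$, Lemmas~\ref{lem:fibre} and~\ref{lem:colorings} show that these sets represent at least
\[
\frac{126\cdot252\cdot720^2\cdot2880}{48\cdot10!}=126\cdot6^2\cdot60=272160
\]
isometry classes.
The second assertion is Theorem~\ref{thm:strong}.
\end{proof}

\begin{remark}
The constant is far from the truth.
Writing the color missing at each vertex on the diagonal identifies colorings with symmetric Latin squares of order $10$.
By the computer enumeration of McKay and Wanless~\cite[Table~2]{MW}, there are $130025295912960\cdot10!$ of these.
With this number in place of Lemma~\ref{lem:colorings}, the proof gives at least $2708860331520$ isometry classes.
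The argument in~\cite{LMTY} also gives more than is stated there: the value $6240$ used in its Lemma~6.4 counts the $1$-factorizations of $K_8$, whereas $K_{10}$ has $1225566720$.
\end{remark}

\end{document}
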